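\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\varepsilon}

\title{On the Barrier Parameter of Well-Conditioned\\ and Separable Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The epigraph of a convex quadratic on $\R^n$ has a self-concordant barrier with parameter $1$, whereas a general
convex function may require a parameter of order $n$. We determine what happens between these extremes, up to
absolute constants, for two basic classes. Over smooth and strongly convex functions with condition number
$\Lambda$, the largest value of the optimal parameter is of order $1+n(\frac{\Lambda-1}{\Lambda+1})^3$. Thus no
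condition number larger than one guarantees a dimension-free barrier, while $\Lambda=1+O(n^{-1/3})$ does. For a
separable function $\sum_i\psi(x_i)$ we obtain the answer for every individual convex $\psi:\R\to\R$. It is of
order $1+n\kappa^3$, where $\kappa\in[0,1]$ is a normalised quasisymmetry constant of $\psi'$. The lower bounds
hold for all barriers and all extended formulations. The upper bounds come from explicit smoothings of the
conjugate function.
\end{abstract}

\noindent\textbf{MSC:} 90C51, 90C25, 41A30.\\
\textbf{Keywords:} self-concordant barrier, condition number, separable convex function, Gibbs measure,
quasisymmetry.

\section{Introduction}

Our subject is the smallest parameter that a self-concordant barrier can have on a prescribed convex set. Let
$\Omega\subsetneq\R^N$ be nonempty, open and convex. A convex function $F\in C^3(\Omega)$ that tends to infinity
at the boundary of $\Omega$ is a \emph{$\nu$-barrier} if, at every point and in every direction $h$,
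\begin{equation}\label{def}
|D^3F[h,h,h]|\le 2\big(D^2F[h,h]\big)^{3/2},\qquad \big(DF[h]\big)^2\le\nu\,D^2F[h,h].
\end{equation}
Given such a function, path-following methods halve the optimality gap of a linear objective in $O(\sqrt\nu)$
Newton steps \citep{NN94}. The best guarantee that this theory can offer on $\Omega$ is therefore governed by
\[
\vartheta(\Omega)=\inf\{\nu:\ \Omega\text{ has a $\nu$-barrier}\}.
\]
A nonlinear objective or constraint $\Psi:\R^n\to\R$ enters the theory through its open epigraph
$\epi\Psi=\{(x,t):t>\Psi(x)\}$. We want to know how $\vartheta(\epi\Psi)$ depends on $\Psi$ and on $n$. The cost
of evaluating a barrier is a separate matter, which we do not discuss.

The worst case over all convex sets is well understood. The universal barrier of \citet{NN94} shows that
$\vartheta(\Omega)=O(N)$, and a cube requires $N$. The sharp bound $N$ was later reached through the canonical
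barrier for cones \citep{H14,Fox15}, the universal barrier \citep{LY18} and the entropic barrier
\citep{BE15,Chewi21}. Much less is known about particular sets. The optimal parameter has been identified for
homogeneous cones \citep{GT98}, for cones attached to quantum relative entropies \citep{FS22} and, recently, for
the three-dimensional power cone \citep{ZFD26}. The standard lower bounds rest on the presence of a corner
\citep[Proposition 2.3.6]{NN94} or on cross-ratios of boundary points \citep{H13}.

These results leave open the classes closest to the quadratic case. If $\Psi$ is a convex quadratic, then
$-\log(t-\Psi(x))$ is a $1$-barrier in every dimension. If the Hessian of $\Psi$ is merely known to lie between
$I$ and $\Lambda I$, gradient descent still has a dimension-free rate. Yet we know of no earlier upper bound on
$\vartheta(\epi\Psi)$ of order smaller than $n$ for this class, and of no lower bound that grows with $n$.
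Similarly, a loss $\sum_i\psi(x_i)$ is usually handled with one two-dimensional barrier per summand. This costs a
parameter of order $n$, even for the squared loss, where $1$ suffices. We are led to three questions.
\begin{description}
\item[Q1.] Does a bound on the condition number imply a bound on $\vartheta$ that is free of the dimension?
\item[Q2.] If not, how does the worst case pass from $1$ to $n$ as the condition number increases?
\item[Q3.] Which property of a loss $\psi$ determines the optimal parameter for $\sum_i\psi(x_i)$?
\end{description}

The closest earlier result is Theorem 3 of \citet{BCLL18}. For the unit ball of $\ell_p^n$ with $p>2$, it gives
$\nu\ge n/(O(p)\log n)^{p/(p-2)}$, provided that the barrier is invariant under changes of sign of the coordinates.
Their argument, a random walk that moves one coordinate at a time, uses the flatness of $|x|^p$ at the origin. It
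does not apply to well-conditioned functions.

We answer the three questions up to absolute constants. The answer to Q1 is negative for every $\Lambda>1$, even
for real-analytic functions. The worst case in Q2 is of order $1+n(\frac{\Lambda-1}{\Lambda+1})^3$. The property
asked for in Q3 is the quasisymmetry of $\psi'$, in the sense of \citet{BA56}. The lower bounds have a common
source: a $\nu$-barrier yields an approximation of a regularised support function that has uniform error at most
$\nu$ and a bounded third derivative. That such approximations can fail to exist in Hilbert space goes back to
\citet{NS73}; see also \citet{V92}. We quantify the failure in dimension $n$ by Lindeberg's replacement method. For
the upper bounds, we smooth the conjugate function at a scale adapted to its distance from a quadratic and take a
Legendre transform.

Section~\ref{sec:not} fixes notation and lists the classical facts that we use. Well-conditioned functions are
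treated in Section~\ref{sec:cond}, the approximation property of barriers in Section~\ref{sec:smooth}, and separable
functions in Section~\ref{sec:sep}. Section~\ref{sec:concl} contains closing remarks and Section~\ref{sec:proofs}
the remaining proofs.

\section{Notation}\label{sec:not}

The Euclidean norm is $|\cdot|$, and $f^*$ is the convex conjugate of $f$. The letters $c$ and $C$ denote positive
absolute constants that may change from line to line. The constants implicit in $O(\cdot)$ are absolute as well.
For $g:\R\to\R$ and $\rho>0$ we put
\[
\Delta^3_\rho g(u)=g(u+3\rho)-3g(u+2\rho)+3g(u+\rho)-g(u).
\]
If $g$ is of class $C^3$, then $|\Delta_\rho^3g|\le\rho^3\sup|g'''|$.

For $\Lambda\ge1$, let $\mathcal F_n(\Lambda)$ be the set of functions $\Psi:\R^n\to\R$ such that, for some
$\mu>0$, both $\Psi-\frac\mu2|\cdot|^2$ and $\frac{\Lambda\mu}2|\cdot|^2-\Psi$ are convex. For a convex function
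$\psi:\R\to\R$, we define the \emph{asymmetry}
\begin{equation}\label{kappa}
\kappa(\psi)=\sup\frac{|v_+-2v_0+v_-|}{v_+-v_-}\in[0,1].
\end{equation}
The supremum is over $x\in\R$, $h>0$ and subgradients $v_0\in\partial\psi(x)$, $v_\pm\in\partial\psi(x\pm h)$ with
$v_+>v_-$. For affine $\psi$ we set $\kappa(\psi)=0$. When $0<\kappa<1$, the number $(1+\kappa)/(1-\kappa)$ is the
quasisymmetry constant of $\psi'$, that is, the supremum of the ratios of its increments over two adjacent intervals
of equal length.

A convex $C^3$ function $\Phi$ on an open convex set is called \emph{$M$-self-concordant} if it tends to infinity at
the boundary and $|D^3\Phi[h,h,h]|\le2M(D^2\Phi[h,h])^{3/2}$. The following facts are in
\citet[Chapter 2]{NN94}; see also \citet[Chapter 5]{N18}.
\begin{description}
\item[(B1)] For every nonempty open convex $\Omega\subsetneq\R^N$, we have $1\le\vartheta(\Omega)\le CN$.
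\item[(B2)] The composition of a $\nu$-barrier with an affine map is a $\nu$-barrier on the preimage. The sum of a
$\nu_1$-barrier and a $\nu_2$-barrier is a $(\nu_1+\nu_2)$-barrier on the intersection. If $q$ is a convex quadratic,
then $-\log(-q)$ is a $1$-barrier on $\{q<0\}$.
\item[(B3)] If $F$ is a $\nu$-barrier on $\Omega$, then $\langle\nabla F(z),z'-z\rangle\le\nu$ for all
$z,z'\in\Omega$. If $\Omega$ is bounded, then $D^2F$ is positive definite.
\item[(B4)] Let $\Phi$ be $M$-self-concordant with positive definite Hessian. Then $\{\Phi^*<\infty\}$ is open and is
the range of $\nabla\Phi$. On this set, $\Phi^*$ is $M$-self-concordant and $\nabla\Phi^*$ is the inverse of
$\nabla\Phi$.
\end{description}

\section{Barrier parameter of well-conditioned functions}\label{sec:cond}

Our first result answers Q1 and Q2. No structure is assumed beyond the condition number, and $\Psi$ need not be
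twice differentiable.

\begin{theorem}\label{th:cond}
Let $n\ge1$, $\Lambda\ge1$ and $\e=(\Lambda-1)/(\Lambda+1)$. Then
\[
c\,(1+n\e^3)\le\sup_{\Psi\in\mathcal F_n(\Lambda)}\vartheta(\epi\Psi)\le C\,(1+n\e^3).
\]
The lower bound is attained by the real-analytic function $\Psi(x)=\sum_{i=1}^n(x_i^2/2-\e\cos x_i)$.
\end{theorem}

For fixed $\Lambda>1$, the worst well-conditioned function is thus as hard as a polytope, up to a factor that
depends on $\Lambda$ only. On the other hand, the parameter is $o(n)$ over the whole class as soon as
$\Lambda\to1$, and it is bounded over the class exactly when $\Lambda=1+O(n^{-1/3})$.

The exponent $3$ can be read off from the construction. The nonquadratic part of $\Psi^*$ has a Hessian of size
$\e$. Gaussian smoothing at radius $\rho$ reduces its third derivative to $\e/\rho$ and moves its values by
$n\e\rho^2$. A third derivative of order one calls for $\rho\approx\e$, and the error is then $n\e^3$. The lower
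bound says that no other construction does better in the worst case.

The same law holds for compact sets. The gauge of a convex set $K$ with $0$ in its interior is
$\|x\|_K=\inf\{s>0:x\in sK\}$.

\begin{cor}\label{cor:body}
Let $n\ge2$. If $K\subset\R^n$ is a bounded open convex set containing $0$ and
$\|\cdot\|_K^2\in\mathcal F_n(\Lambda)$, then $\vartheta(K)\le C(1+n\e^3)$. The set
\begin{equation}\label{body}
K=\Big\{x\in\R^n:\ |x|^2+(\Lambda-1)\sum_{i\ge2}\max(x_i,0)^2<1\Big\}
\end{equation}
satisfies this assumption, and $\vartheta(K)\ge c(1+n\e^3)$.
\end{cor}

Formula \eqref{body} also defines a subset of the Hilbert space $\ell_2$, which has all the sets \eqref{body} among
its sections. For every $\Lambda>1$, that set therefore admits no self-concordant barrier with a finite parameter.

\section{Smooth approximation from a barrier}\label{sec:smooth}

A lower bound on $\vartheta$ has to deal with barriers that share none of the symmetries of the set, and whose
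Hessians may be very large at some points. The next proposition removes both difficulties. It converts any barrier
into a uniform approximation whose third derivative is bounded by an absolute constant. Its proof is short and all
our lower bounds depend on it, so we give it here.

\begin{prop}\label{prop:smooth}
Let $\Omega\subset\R^N$ be a bounded open convex set with a $\nu$-barrier. Let $A:\R^N\to\R^n$ and $l:\R^N\to\R$ be
linear, and set
\[
H(y)=\sup_{z\in\Omega}f_y(z),\qquad f_y(z)=\langle y,Az\rangle-\tfrac12|Az|^2-l(z).
\]
There is a function $G\in C^3(\R^n)$ such that, for all $y,h\in\R^n$,
\[
0\le H(y)-G(y)\le\nu\log2,\qquad |D^3G(y)[h,h,h]|\le8|h|^3.
\]
\end{prop}

\begin{proof}
Let $F$ be the barrier. For $s>0$, the function $F_s(z)=F(z)+s(\frac12|Az|^2+l(z))$ is $1$-self-concordant with
positive definite Hessian. Since $\Omega$ is bounded, $F_s^*$ is finite everywhere. Define
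\[
G_s(y)=F_s^*(sA^\top y)=\max_{z\in\Omega}\{sf_y(z)-F(z)\},
\]
and let $z_s$ be the maximiser. By (B4),
\[
D^2G_s(y)=s^2A\big(D^2F(z_s)+sA^\top A\big)^{-1}A^\top\preceq sI_n,
\]
and hence $|D^3G_s[h,h,h]|\le2s^{3/2}|h|^3$. The function $G=G_2-G_1$ satisfies the second claim, because
$2(2^{3/2}+1)\le8$.

The optimality condition reads $s\nabla f_y(z_s)=\nabla F(z_s)$. By the concavity of $f_y$ and (B3), every
$z\in\Omega$ satisfies
\[
f_y(z)-f_y(z_s)\le s^{-1}\langle\nabla F(z_s),z-z_s\rangle\le\nu/s.
\]
Therefore $0\le H(y)-f_y(z_s)\le\nu/s$. The map $s\mapsto G_s(y)$ is convex and has $f_y(z_s)$ as a subgradient at
$s$. It follows that $G(y)=\int_1^2f_y(z_s)\,ds$, which gives the first claim.
\end{proof}

The quadratic term in $f_y$ caps the Hessian of $G_s$, and so turns the relative bound in \eqref{def} into an
absolute one. Taking the difference of two points of the central path eliminates the values of $F$, about which
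nothing is assumed.

\section{Barrier parameter in the separable case}\label{sec:sep}

For separable functions we can replace the worst case over a class by a formula for each function. Here $\psi$ may
be nonsmooth, may have affine pieces and may grow at any rate.

\begin{theorem}\label{th:sep}
Let $\psi:\R\to\R$ be convex, let $n\ge1$ and let $\Psi(x)=\sum_{i=1}^n\psi(x_i)$. Then
\[
c\,\big(1+n\kappa(\psi)^3\big)\le\vartheta(\epi\Psi)\le C\,\big(1+n\kappa(\psi)^3\big).
\]
The lower bound also holds for $\vartheta(\Omega)$ whenever $\Omega$ is an open convex set, of any finite dimension,
whose image under a linear map is $\epi\Psi$.
\end{theorem}

The asymmetry vanishes only for polynomials of degree at most two. For a fixed loss there is consequently a
dichotomy: the optimal parameter is $1$ for all $n$ if the loss is quadratic, and it grows linearly with $n$
otherwise. By the last sentence of the theorem, auxiliary variables do not change this.

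Every nonaffine Lipschitz loss has $\kappa=1$, as one sees by keeping $x-h$ fixed at a suitable point and letting
$h\to\infty$ in \eqref{kappa}. The logistic, Huber and $\log\cosh$ losses therefore require a parameter of order
$n$. The choice $x=h=1$ gives $\kappa(|\cdot|^p)\ge|1-2^{2-p}|$. Together with Lemma~\ref{lem:blow} below, this shows
that neither the symmetry assumption nor the logarithm is needed in the bound of \citet{BCLL18}, who conjectured
that the former could be dropped.

When $\kappa=\kappa(\psi)$ is small and positive, the barrier is explicit. Up to a constant factor and the reflection
$t\mapsto-t$, it is the Legendre transform of
\begin{equation}\label{gibbs}
\sum_{i=1}^n g(y_i,\lambda)-C(1+n\kappa^3)\log\lambda,\qquad
g(y,\lambda)=\delta\log\int_\R e^{(xy-\lambda\psi(x))/\delta}\,dx+\frac\delta2\log\lambda,
\end{equation}
where $\delta=\kappa^2$. The use of a log-Laplace transform comes from \citet{G96} and \citet{BE15}. We modify it in
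two ways. First, the Gibbs measure is taken at the low temperature $\delta$. This is compatible with
self-concordance because its skewness is $O(\kappa)$. Second, the term $\frac\delta2\log\lambda$ cancels the
contribution that an exactly Gaussian measure would make. That contribution is of order $n\delta=n\kappa^2$, and
what remains is of order $n\kappa^3$.

\section{Conclusions}\label{sec:concl}

We have found the order of the optimal barrier parameter in the worst case over functions with a given condition
number, and for each function of the form $\sum_i\psi(x_i)$. In both cases a relative deviation $\kappa$ from a
quadratic costs $\kappa^3$ per dimension.

The constants in our bounds are far apart, and we have not tried to optimise them. Nor do we determine $\vartheta$
for an arbitrary convex set. Proposition~\ref{prop:smooth} gives a necessary condition in that generality, and it
would be interesting to know whether a condition of this type is also sufficient.

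\section{Proofs}\label{sec:proofs}

\subsection{Proof of the lower bound in Theorem~\ref{th:sep}}

For $\lambda>0$ put
\[
\chi_\lambda(u)=\max_{x\in\R}\{ux-x^2/2-\lambda\psi(x)\},\qquad
\beta=\sup_{\lambda>0,\,\rho>0,\,u\in\R}\frac{|\Delta_\rho^3\chi_\lambda(u)|}{\rho^2}.
\]
The function $\chi_\lambda$ is of class $C^1$. Its derivative is the proximal map of $\lambda\psi$, so that
$\chi_\lambda'(x+\lambda v)=x$ whenever $v\in\partial\psi(x)$. We first compare $\beta$ with $\kappa(\psi)$, using
classical arguments on finite differences, and then bound the barrier parameter in terms of $\beta$.

\begin{lemma}\label{lem:chord}
Let $g$ be continuous on a compact interval $I$. Suppose that $|g(u+\rho)-2g(u)+g(u-\rho)|\le m$ whenever
$u\pm\rho\in I$. Then $g$ differs by at most $m$ from its chord over $I$.
\end{lemma}

\begin{proof}
After subtracting the chord, we may assume that $g$ vanishes at both endpoints. Let $u$ maximise $|g|$ and let $\rho$
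be its distance to the nearer endpoint. One of the values $g(u\pm\rho)$ is zero, so $2|g(u)|\le m+|g(u)|$.
\end{proof}

\begin{lemma}\label{lem:beta}
We have $\kappa(\psi)\le12\beta$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and write $\chi=\chi_\lambda$. Set $Q_\rho(u)=(\chi(u+\rho)-\chi(u-\rho))/(2\rho)$ and
\[
S=\Delta^3_\rho\chi(u-2\rho)+\Delta^3_\rho\chi(u-\rho)=\chi(u+2\rho)-2\chi(u+\rho)+2\chi(u-\rho)-\chi(u-2\rho).
\]
Then $|S|\le2\beta\rho^2$, and
\[
Q_{2\rho}(u)-Q_\rho(u)=\frac S{4\rho},\qquad Q_\rho(u+\rho)-2Q_\rho(u)+Q_\rho(u-\rho)=\frac S{2\rho}.
\]
Summing the first identity over the steps $\rho/2,\rho/4,\dots$ gives $|Q_\rho-\chi'|\le\beta\rho/2$. The second
identity then yields
\begin{equation}\label{zyg}
|\chi'(u+\rho)-2\chi'(u)+\chi'(u-\rho)|\le3\beta\rho.
\end{equation}
Now take $x,h,v_0,v_\pm$ as in \eqref{kappa} and choose $\lambda=2h/(v_+-v_-)$. Let $u_0=x+\lambda v_0$ and
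$u_\pm=x\pm h+\lambda v_\pm$, so that $\chi'(u_0)=x$ and $\chi'(u_\pm)=x\pm h$. The interval $[u_-,u_+]$ has length
$4h$ and contains $u_0$. The chord of $\chi'$ over it has slope $1/2$, and its value at $u_0$ is
$x-\lambda(v_+-2v_0+v_-)/4$. By \eqref{zyg} and Lemma~\ref{lem:chord} with $m=6\beta h$,
\[
\frac h2\cdot\frac{|v_+-2v_0+v_-|}{v_+-v_-}\le6\beta h.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\Psi(x)=\sum_{i=1}^n\psi(x_i)$. Let $\Omega_k$ be bounded open convex sets, each with a $\nu$-barrier, and let
$\Pi_k$ be linear maps with $\Pi_k(\Omega_k)\subset\epi\Psi$. Suppose that every point of $\epi\Psi$ belongs to
$\Pi_k(\Omega_k)$ for all large $k$. Then $\nu\ge cn\kappa(\psi)^3$.
\end{lemma}

\begin{proof}
Fix $\lambda,\rho,s>0$ and $u\in\R$. Writing $\Pi_kz=(x,t)$, apply Proposition~\ref{prop:smooth} to $\Omega_k$ with
$Az=sx$ and $l(z)=s^2\lambda t$. Call the resulting functions $H_k$ and $G_k$. By the assumption on
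$\Pi_k(\Omega_k)$, the functions $H_k$ converge pointwise to
\[
H(y)=\sup_{t>\Psi(x)}\big\{s\langle y,x\rangle-s^2|x|^2/2-s^2\lambda t\big\}=\sum_{i=1}^ns^2\chi_\lambda(y_i/s).
\]
Let $P_0$ put masses $1/4$ and $3/4$ at $su$ and $s(u+2\rho)$. Let $P_1$ put masses $3/4$ and $1/4$ at $s(u+\rho)$
and $s(u+3\rho)$. For every function $g$ on $\R$,
\[
\int g\,d(P_1-P_0)=\tfrac14\Delta^3_{s\rho}g(su).
\]
For $g$ on $\R^n$, put $L(g)=\int g\,d(P_1^{\otimes n}-P_0^{\otimes n})$. This is a finite sum, so
\[
L(H_k)\to L(H)=\tfrac14ns^2\Delta_\rho^3\chi_\lambda(u).
\]
Replacing the factors $P_0$ by $P_1$ one at a time and using the bound on $D^3G_k$, we get
$|L(G_k)|\le2n(s\rho)^3$. Moreover $|L(H_k-G_k)|\le\nu\log2$, since $H_k-G_k$ takes its values in $[0,\nu\log2]$.
With $r=s\rho$ and $\beta_0=|\Delta^3_\rho\chi_\lambda(u)|/\rho^2$, we conclude that
\[
4\nu\log2\ge n(\beta_0r^2-8r^3).
\]
If $\beta_0>0$, choose $s$ so that $r=\beta_0/12$. This gives $\nu\ge n\beta_0^3/(1728\log2)$. It remains to take
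the supremum over $\lambda,\rho,u$ and to apply Lemma~\ref{lem:beta}.
\end{proof}

Let $\Omega$ have a $\nu$-barrier and let $\Pi$ be a linear map with $\Pi(\Omega)=\epi\Psi$. By (B2), the sets
$\Omega_k=\Omega\cap\{|z|<k\}$ have $(\nu+1)$-barriers. Lemma~\ref{lem:lower} gives $\nu+1\ge cn\kappa(\psi)^3$.
Since $\nu\ge1$, the lower bound of Theorem~\ref{th:sep} follows. The case of $\epi\Psi$ itself corresponds to the
identity map.

\subsection{A criterion for the upper bounds}

Both upper bounds use the next lemma. Let $\Theta=\R^n\times(0,\infty)$. We write a point of $\Theta$ as
$\theta=(y,\lambda)$, and a direction at this point as $\zeta=(v,\tau\lambda)$ with $v\in\R^n$ and $\tau\in\R$.

\begin{lemma}\label{lem:crit}
Let $\Psi:\R^n\to\R$ be convex with $\Psi^*$ finite everywhere. Let $f\in C^3(\Theta)$, $b\ge0$ and $B\ge1$. Suppose
that for all $\theta$ and $\zeta$ there is a number $w\ge0$, vanishing if and only if $v=\tau y$, such that
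\begin{align}
|D^2f(\theta)[\zeta,\zeta]-w^2|&\le w^2/2+b\tau^2,\label{a}\\
|D^3f(\theta)[\zeta,\zeta,\zeta]|&\le B\,(w^3+w^2|\tau|+b|\tau|^3),\label{b}\\
|Df(\theta)[\theta]-\lambda\Psi^*(y/\lambda)|&\le b.\label{c}
\end{align}
Then $\vartheta(\epi\Psi)\le75B^2(1+b)$.
\end{lemma}

\begin{proof}
Set $a=2(1+b)$ and $\Phi(\theta)=f(\theta)-a\log\lambda$.

\emph{Self-concordance.} By \eqref{a},
\begin{equation}\label{hess}
R^2:=D^2\Phi[\zeta,\zeta]\ge w^2/2+a\tau^2/2.
\end{equation}
The Hessian of $\Phi$ is thus positive definite. Also $w\le\sqrt2R$, $|\tau|\le R$ and $b\tau^2\le a\tau^2/2\le R^2$.
By \eqref{b},
\[
|D^3\Phi[\zeta,\zeta,\zeta]|\le B(2\sqrt2+3)R^3+2a|\tau|^3\le10BR^3.
\]
Inequality \eqref{hess} also shows that $\Phi+\frac a2\log\lambda$ is convex, hence bounded below by an affine
function. So $\Phi$ tends to infinity at the boundary $\lambda=0$, and $\Phi$ is $M$-self-concordant with $M=5B$.

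\emph{The parameter.} By (B4), $M^2\Phi^*$ is $1$-self-concordant on the open convex set $U=\{\Phi^*<\infty\}$. At
the point $\nabla\Phi(\theta)$, the gradient of $\Phi^*$ is $\theta$ and its inverse Hessian is $D^2\Phi(\theta)$.
The direction $\zeta=\theta$ has $\tau=1$ and $w=0$, so $D^2\Phi(\theta)[\theta,\theta]\le a+b$. Consequently
$M^2\Phi^*$ is a barrier on $U$ with parameter $M^2(a+b)\le75B^2(1+b)$.

\emph{The domain.} It remains to show that $U$ is the reflected epigraph $E=\{(x,t):t<-\Psi(x)\}$. Let $\sigma_E$ and
$\sigma_U$ be the support functions of these sets. For $\theta\in\Theta$ we have
$\sigma_E(\theta)=\lambda\Psi^*(y/\lambda)$. Applying \eqref{c} at the point $s\theta$, we get
\begin{equation}\label{ray}
\sigma_E(\theta)-\frac{a+b}s\le\frac d{ds}\Phi(s\theta)=\langle\theta,\nabla\Phi(s\theta)\rangle
\le\sigma_E(\theta)-\frac{a-b}s,\qquad s>0.
\end{equation}
Let $z=(x,t)\notin E$ and take $\theta=(y,1)$ with $y\in\partial\Psi(x)$. Then
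$\langle\theta,z\rangle\ge\sigma_E(\theta)$. The upper bound in \eqref{ray} shows that
$\langle s\theta,z\rangle-\Phi(s\theta)\to\infty$ as $s\to\infty$. Hence $U\subset E$. As
$\nabla\Phi(s\theta)\in U$, the lower bound in \eqref{ray} then shows that $\sigma_U=\sigma_E$ on $\Theta$.

Suppose that $z\in E\setminus U$. By separation, there is $\theta'=(y',\lambda')\ne0$ with
$\sigma_U(\theta')\le\langle\theta',z\rangle$. The function $\Phi^*$ is nondecreasing in its last argument, so $U$ is
stable under decreasing that coordinate, which forces $\lambda'\ge0$. Let $\theta_0=(0,1)$. For $r>0$ we have
$\theta'+r\theta_0\in\Theta$, and every $z'\in E$ satisfies
\[
\langle\theta'+r\theta_0,z'\rangle\le\sigma_U(\theta'+r\theta_0)\le\langle\theta',z\rangle+r\Psi^*(0).
\]
Letting $r\to0$, we find that $z$ maximises a nonzero linear form over the open set $E$. This is impossible, so
$U=E$.
\end{proof}

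\subsection{Proof of the upper bound in Theorem~\ref{th:sep}}

Write $\kappa=\kappa(\psi)$, and let $\kappa_0\le1/16$ be a sufficiently small absolute constant. If
$\kappa>\kappa_0$, the bound follows from (B1). Assume from now on that $\kappa\le\kappa_0$.

The function $\psi$ is then of class $C^1$. Indeed, at a point $x$ of nondifferentiability, taking $v_0$ to be an
endpoint of $\partial\psi(x)$ and letting $h\to0$ would give $\kappa=1$. Thus $\phi=\psi'$ satisfies
\begin{equation}\label{qs}
|\phi(u+\rho)-2\phi(u)+\phi(u-\rho)|\le\kappa\big(\phi(u+\rho)-\phi(u-\rho)\big),\qquad u\in\R,\ \rho>0.
\end{equation}
If $\kappa=0$, then $\psi'$ is affine and (B2) gives $\vartheta(\epi\Psi)=1$. So let $\kappa>0$. Then $\psi'$ is
strictly increasing, since \eqref{qs} would fail at a finite endpoint of a maximal interval of constancy.

The next lemma shows that the Gibbs measures associated with $\psi$ are nearly Gaussian.

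\begin{lemma}\label{lem:gauss}
Let $\phi$ be continuous and strictly increasing, and let it satisfy \eqref{qs} with $\kappa\le\kappa_0$. Then $\phi$
maps $\R$ onto $\R$. Suppose also that $\phi(0)=0$ and $\phi(1)-\phi(-1)=2$, and let $W(z)=\int_0^z\phi$. Let $Z$ have
density proportional to $e^{-W}$ and let $\gamma$ be standard Gaussian. Then the joint moments of order at most three
of $(Z,W(Z))$ and of $(\gamma,\gamma^2/2)$ differ by $O(\kappa)$.
\end{lemma}

\begin{proof}
Let $s_R=(\phi(R)-\phi(-R))/(2R)$. By Lemma~\ref{lem:chord}, $\phi$ is within $2\kappa Rs_R$ of its chord over
$[-R,R]$. Applying this on $[-2R,2R]$ at the points $\pm R$, we obtain
\begin{equation}\label{slopes}
|s_R-s_{2R}|\le4\kappa s_{2R},\qquad\text{hence}\qquad \tfrac45s_R\le s_{2R}\le\tfrac43s_R.
\end{equation}
In particular $Rs_R\to\infty$. By \eqref{qs}, both $\phi(R)-\phi(0)$ and $\phi(0)-\phi(-R)$ are at least
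$(1-\kappa)Rs_R$. So $\phi$ is onto.

Under the normalisation, $s_1=1$. For $R=2^k$ with $k\ge0$, \eqref{slopes} gives $s_R\le(4/3)^k\le R$ and
$|s_R-1|\le16\kappa R$. The chord estimate at $z$ and at $0$ gives $|\phi(z)-s_Rz|\le4\kappa Rs_R$ for $|z|\le R$.
Therefore $|\phi(z)-z|\le20\kappa R^2$ for $|z|\le R$. Choosing the smallest admissible $R$ and integrating, we get
\[
|W(z)-z^2/2|\le C\kappa(1+|z|)^3.
\]
Since $|\phi(\pm1)|\ge1-\kappa$, both $W(z)$ and $z^2/2$ are at least $(|z|-1)/2$. For $i+j\le3$, it follows that
\[
\big|z^iW(z)^je^{-W(z)}-z^i(z^2/2)^je^{-z^2/2}\big|\le C\kappa(1+|z|)^{12}e^{-|z|/2}.
\]
We integrate this bound and divide by $\int e^{-W}=\sqrt{2\pi}+O(\kappa)$ to finish the proof.
\end{proof}

Since $\psi'$ is onto, $\psi^*$ is finite, and the function $g$ in \eqref{gibbs} is finite and smooth on
$\R\times(0,\infty)$. Recall that $\delta=\kappa^2$. Fix $(y,\lambda)$ and put $V(x)=(\lambda\psi(x)-xy)/\delta$. Let
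$m$ be the minimiser of $V$, and choose $\sigma>0$ such that
\[
\sigma\big(V'(m+\sigma)-V'(m-\sigma)\big)=2.
\]
Lemma~\ref{lem:gauss} applies to $W(z)=V(m+\sigma z)-V(m)$, because \eqref{qs} is invariant under increasing affine
changes of the argument and of the value. The variable $X=m+\sigma Z$ has density proportional to $e^{-V}$.

In the direction $\zeta=(v,\tau\lambda)$, the successive derivatives of the logarithm of the integral in
\eqref{gibbs} are the cumulants of
\[
\xi=\frac{vX-\tau\lambda\psi(X)}\delta=\alpha Z-\tau W(Z)+\text{const},\qquad \alpha=\frac{\sigma(v-\tau y)}\delta.
\]
The variable $\alpha\gamma-\tau\gamma^2/2$ has variance $\alpha^2+\tau^2/2$ and third cumulant
$-3\alpha^2\tau-\tau^3$. The second and third derivatives of $\frac\delta2\log\lambda$ in the direction $\zeta$ are
$-\delta\tau^2/2$ and $\delta\tau^3$. They cancel the Gaussian terms that involve $\tau$ alone, and
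Lemma~\ref{lem:gauss} gives
\begin{align*}
D^2g[\zeta,\zeta]&=\delta\alpha^2+O(\kappa\delta)(\alpha^2+\tau^2),\\
D^3g[\zeta,\zeta,\zeta]&=-3\delta\alpha^2\tau+O(\kappa\delta)(|\alpha|^3+|\tau|^3).
\end{align*}
In the radial direction, using $-\delta V(m)=\lambda\psi^*(y/\lambda)$ and $\E W(Z)=1/2+O(\kappa)$, we find
\[
Dg[(y,\lambda)]=-\delta\,\E V(X)+\delta/2=\lambda\psi^*(y/\lambda)+O(\kappa\delta).
\]

Now let $f(y,\lambda)=\sum_ig(y_i,\lambda)$ on $\Theta$. Let $\alpha_i$ be the value of $\alpha$ for the $i$-th
summand, and put $w_i=\kappa|\alpha_i|$ and $w^2=\sum_iw_i^2$. Then $w=0$ if and only if $v=\tau y$. Moreover,
\[
\delta\alpha_i^2=w_i^2,\qquad \kappa\delta|\alpha_i|^3=w_i^3,\qquad \kappa\delta=\kappa^3,\qquad \sum_iw_i^3\le w^3.
\]
Summing over $i$, we see that \eqref{a}--\eqref{c} hold with $b=Cn\kappa^3$ and $B=C$, provided that $\kappa_0$ is
small enough. Lemma~\ref{lem:crit} completes the proof of Theorem~\ref{th:sep}.

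\subsection{Proof of Theorem~\ref{th:cond}}

For the lower bound, let $\psi(x)=x^2/2-\e\cos x$. Then $1-\e\le\psi''\le1+\e$, so $\sum_i\psi(x_i)$ belongs to
$\mathcal F_n(\Lambda)$. The choice $x=h=\pi/2$ in \eqref{kappa} gives $\kappa(\psi)\ge2\e/\pi$, and
Theorem~\ref{th:sep} applies.

For the upper bound, put $\eta=\Lambda-1$. The case $\eta=0$ is covered by (B2), and the case where $\eta$ exceeds a
small absolute constant is covered by (B1). We therefore assume that $\eta$ is small and positive. In particular,
$\eta\le3\e$. After rescaling $x$, we may take $\Lambda\mu=1$. By the duality between smoothness and strong
convexity,
\[
\Psi^*(u)=|u|^2/2+e(u),
\]
where $e$ is convex and $\nabla e$ is $\eta$-Lipschitz.

\emph{The smoothing.} Let $P_te(u)=\E\,e(u+\sqrt t\,\Gamma)$, where $\Gamma$ is a standard Gaussian vector in $\R^n$.
Then
\begin{equation}\label{heat}
|P_te-e|\le n\eta t/2,\quad |\nabla P_te-\nabla e|\le\eta\sqrt{nt},\quad \|D^2P_te\|\le\eta,\quad
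|D^3P_te[h,h,h]|\le\frac{\eta|h|^3}{\sqrt t}.
\end{equation}
The first three bounds follow from the Lipschitz property of $\nabla e$. The last one follows from Gaussian
integration by parts:
\[
D^3P_te(u)[h,h,h]=t^{-1/2}\,\E\big[D^2e(u+\sqrt t\,\Gamma)[h,h]\,\langle\Gamma,h\rangle\big],
\]
where $D^2e$ exists almost everywhere.

To control the derivatives with respect to the smoothing scale, we also average over $t$. Fix a smooth probability
density $\omega$ supported in $[1,2]$ and define, for $r>0$,
\[
e_r=\int_0^\infty P_te\;\omega(t/r)\,\frac{dt}r,\qquad \varphi_k=r^k\partial_r^ke_r\quad(k=1,2,3).
\]
Differentiating the kernel shows that $\varphi_k=\int P_{rs}e\,\omega_k(s)\,ds$, where $\omega_k$ is a fixed smooth
function supported in $[1,2]$. Its integral is zero, because the kernel has mass one for every $r$. We may thus
replace $P_{rs}e$ by $P_{rs}e-e$ in this formula, and \eqref{heat} gives
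\begin{equation}\label{phi}
\begin{gathered}
|e_r-e|\le n\eta r,\qquad \|D^2e_r\|\le\eta,\qquad |D^3e_r[h,h,h]|\le\eta|h|^3/\sqrt r,\\
|\varphi_k|\le Cn\eta r,\qquad |\nabla\varphi_k|\le C\eta\sqrt{nr},\qquad \|D^2\varphi_k\|\le C\eta.
\end{gathered}
\end{equation}

\emph{The criterion.} Put $T(u,r)=|u|^2/2+e_r(u)$ and
\[
f(y,\lambda)=\lambda\,T(y/\lambda,\ \eta^2/\lambda).
\]
Fix $\theta=(y,\lambda)$ and $\zeta=(v,\tau\lambda)$. Write $u=y/\lambda$, $r=\eta^2/\lambda$, $d=(v-\tau y)/\lambda$
and $w=\sqrt\lambda\,|d|$. With $q(s)=T(u+sd,\,r-s\tau r)$, we have
\[
f(\theta+s\zeta)=\lambda(1+s\tau)\,q\Big(\frac s{1+s\tau}\Big).
\]
Hence $D^2f[\zeta,\zeta]=\lambda q''(0)$ and $D^3f[\zeta,\zeta,\zeta]=\lambda q'''(0)-3\tau\lambda q''(0)$, where
\begin{align*}
q''(0)&=|d|^2+D^2e_r[d,d]-2\tau\langle\nabla\varphi_1,d\rangle+\tau^2\varphi_2,\\
q'''(0)&=D^3e_r[d,d,d]-3\tau D^2\varphi_1[d,d]+3\tau^2\langle\nabla\varphi_2,d\rangle-\tau^3\varphi_3.
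\end{align*}
Since $\lambda r=\eta^2$, the bounds \eqref{phi} give $\lambda|D^3e_r[d,d,d]|\le w^3$ and
$\lambda|\varphi_k|\le Cn\eta^3$, as well as
\[
\lambda|\tau|\,|\langle\nabla\varphi_k,d\rangle|\le C\eta^2\sqrt n\,|\tau|\,w\le C(\eta w^2+n\eta^3\tau^2).
\]
Consequently,
\begin{align*}
D^2f[\zeta,\zeta]&=w^2+O(\eta w^2+n\eta^3\tau^2),\\
D^3f[\zeta,\zeta,\zeta]&=O(w^3+w^2|\tau|+n\eta^3|\tau|^3).
\end{align*}
Finally, differentiating $f(s\theta)=s\lambda T(u,r/s)$ at $s=1$ gives
\[
Df(\theta)[\theta]=\lambda\Psi^*(u)+\lambda(e_r-e-\varphi_1)(u)=\lambda\Psi^*(y/\lambda)+O(n\eta^3).
\]
For $\eta$ small enough, Lemma~\ref{lem:crit} applies with $b=Cn\eta^3$ and $B=C$. This proves the theorem.

\subsection{Proof of Corollary~\ref{cor:body}}

The set $K$ is the section $t=1$ of $\epi\|\cdot\|_K^2$. The upper bound therefore follows from
Theorem~\ref{th:cond} and (B2). For the lower bound, we magnify $K$ near a boundary point.

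\begin{lemma}\label{lem:blow}
Let $\psi$ be convex, positive away from $0$ and positively homogeneous of degree $p\ge1$. Then the set
$K=\{x\in\R^n:|x_1|^p+\sum_{i\ge2}\psi(x_i)<1\}$ satisfies $\vartheta(K)\ge c(n-1)\kappa(\psi)^3$.
\end{lemma}

\begin{proof}
For $s>0$, the affine substitution $x_1=1-s^pt/p$, $x_i=su_i$ for $i\ge2$, turns $K$ into the bounded set
\[
K_s=\Big\{(u,t):\ \sum_{i\ge2}\psi(u_i)<s^{-p}\big(1-|1-s^pt/p|^p\big)\Big\}.
\]
The right-hand side of the defining inequality is at most $t$, by the convexity of $|\cdot|^p$, and it tends to $t$
as $s\to0$. Thus $K_s$ is contained in the epigraph of $\sum_{i\ge2}\psi(u_i)$, and it contains any given point of
that epigraph once $s$ is small. A $\nu$-barrier on $K$ induces one on each $K_s$, so Lemma~\ref{lem:lower} applies.
\end{proof}

The set \eqref{body} has this form with $p=2$ and $\psi(x)=x^2+(\Lambda-1)\max(x,0)^2$. Its squared gauge is the
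left-hand side of the inequality in \eqref{body}, which belongs to $\mathcal F_n(\Lambda)$. Taking $x=0$ in
\eqref{kappa} gives $\kappa(\psi)\ge(\Lambda-1)/(\Lambda+1)=\e$. Since $n\ge2$ and $\vartheta(K)\ge1$, the corollary
follows.

\end{document}
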